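# The Core of a Planar Set-Valued Mapping: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ map a pseudometric space into the non-empty compact convex subsets of a two dimensional Banach space, and suppose that on any four points $F$ has a selection with Lipschitz seminorm at most $1$. Shvartsman proved that two balanced refinements turn $F$ into a core, that is, a mapping with non-empty values inside those of $F$ which is Lipschitz in the Hausdorff distance. We give a short proof which uses no outside result except Helly's theorem. It covers the whole range of parameters and lowers the Lipschitz constant from $\lambda_2\theta^2$ to $\lambda_2\theta$, for example from $100$ to $20$. The same argument proves the companion theorem for line segments in any Banach space.

**Contents**

1. Introduction.
2. Convex sets, balls and segments in a Banach space.
3. The core in the two dimensional case.
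4. The core of a segment-valued mapping.

## 1. Introduction.

Throughout, $\mathfrak M=(\mathcal M,\rho)$ is a *pseudometric space*: the function $\rho:\mathcal M\times\mathcal M\to[0,+\infty]$ is symmetric, vanishes on the diagonal and obeys the triangle inequality. Let $X$ be a real Banach space with closed unit ball $B_X$. We write $\mathcal K_m(X)$ for the non-empty compact convex subsets of $X$ of dimension at most $m$, and $\mathrm{d_H}$ for the Hausdorff distance.

The Lipschitz selection problem asks when a mapping $F:\mathcal M\to\mathcal K_m(X)$ admits a Lipschitz $f:\mathcal M\to X$ with $f(x)\in F(x)$ everywhere. By the Finiteness Principle of Fefferman and Shvartsman [2], it is enough to have selections with uniformly bounded Lipschitz seminorms on all subsets of at most $2^{\min\{m+1,\dim X\}}$ points. The planar case goes back to [5]. When $\dim X=2$ or $m=1$, four points suffice, and we consider the following hypothesis.

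**Condition 1.1.** On each $S\subset\mathcal M$ with $\#S\le4$ there is a mapping $f:S\to X$ such that $f(z)\in F(z)$ and $\|f(z)-f(z')\|\le\rho(z,z')$ for all $z,z'\in S$.

The proof in [2] passes through the following object.

**Definition 1.2.** A *$\gamma$-core* of $F$ is a mapping $H:\mathcal M\to\mathcal K_m(X)$ such that
$$H(x)\subset F(x)\quad\text{and}\quad \mathrm{d_H}(H(x),H(y))\le\gamma\,\rho(x,y)\qquad\text{for all }x,y\in\mathcal M.$$

In particular, the values of a core are non-empty. Their Steiner-type points [6] form a Lipschitz selection of $F$.

Shvartsman [7, 8] found that in low dimensions a core is given by an explicit formula. For $\lambda_1,\lambda_2>0$, his first and second order *balanced refinements* of $F$ are
$$F^{[1]}(x)=\bigcap_{z\in\mathcal M}\big[F(z)+\lambda_1\rho(x,z)B_X\big],\qquad F^{[2]}(x)=\bigcap_{z\in\mathcal M}\big[F^{[1]}(z)+\lambda_2\rho(x,z)B_X\big].$$
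A term with $\rho(x,z)=+\infty$ is read as $X$. The terms with $z=x$ show that $F^{[2]}(x)\subset F^{[1]}(x)\subset F(x)$.

Two constants enter the results. The *Lipschitz extension constant* $e(\mathfrak M,X)$ is the infimum of those $\lambda>0$ for which each Lipschitz mapping from a subset of $\mathcal M$ into $X$ extends to $\mathcal M$ with its seminorm multiplied by at most $\lambda$. Next, for $\lambda_2>\lambda_1$ we put
$$\theta=\frac{3\lambda_2+\lambda_1}{\lambda_2-\lambda_1}.\tag{1.1}$$
When $X$ is Euclidean, $\theta$ may be replaced everywhere by the smaller number
$$\theta=1+\frac{2\lambda_2}{(\lambda_2^2-\lambda_1^2)^{1/2}}.\tag{1.2}$$

**Theorem 1.3.** *Let $\dim X=2$, and let $F:\mathcal M\to\mathcal K_2(X)$ satisfy Condition 1.1. If*
$$\lambda_1\ge e(\mathfrak M,X),\qquad\lambda_2\ge3\lambda_1,\qquad\gamma\ge\lambda_2\,\theta,$$
*then $F^{[2]}$ is a $\gamma$-core of $F$. That is, for all $x,y\in\mathcal M$,*
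$$F^{[2]}(x)\ne\emptyset\qquad\text{and}\qquad\mathrm{d_H}(F^{[2]}(x),F^{[2]}(y))\le\gamma\,\rho(x,y).\tag{1.3}$$

The main theorem of [7] (Theorem 1.9 there, published in [8]) is this statement under the stronger requirement $\gamma\ge\lambda_2\theta^2$, both for (1.1) and for (1.2). Those papers reach $\lambda_2\theta$ for the plane $\ell^2_\infty$ by a separate argument. That result is also contained in Theorem 1.3.

The known bounds on $e(\mathfrak M,X)$, collected in [7, Section 3], give the following admissible values.

| Setting | $\lambda_1$ | $\lambda_2$ | $\gamma$ stated in [7, 8] | $\gamma$ here |
|---|---|---|---|---|
| any two dimensional $X$ | $4/3$ | $4$ | $100$ | $20$ |
| Euclidean plane | $4/\pi$ | $12/\pi$ | $38$ | $12$ |
| Euclidean plane, $\mathcal M$ in a Euclidean space | $1$ | $3$ | $25$ | $10$ |

Our argument also yields the second main result of [7] (Theorem 1.10 there), with its original constants.

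**Theorem 1.4.** *Let $X$ be any Banach space, and let $F:\mathcal M\to\mathcal K_1(X)$ satisfy Condition 1.1. If $\lambda_1\ge1$, $\lambda_2\ge3\lambda_1$ and $\gamma\ge\lambda_2\theta$, then $F^{[2]}$ is a $\gamma$-core of $F$.*

Let us compare the proofs. In [7], the set $F^{[2]}(x)$ is first rewritten as an intersection of sets indexed by triples of points. Non-emptiness then becomes a question about nine points, which is reduced to Condition 1.1 case by case through three nested levels of Helly's theorem. The Lipschitz estimate comes from two nested uses of an inclusion for neighborhoods of intersections [7, Proposition 2.5], each of which costs a factor $\theta$.

We never expand $F^{[2]}$ in terms of $F$. Instead we prove two properties of $F^{[1]}$, Lemmas 3.1 and 3.2, and work with these alone. Non-emptiness takes a single use of Lemma 3.2. The main new step is in Proposition 3.4. There Helly's theorem leaves two constraints, and we satisfy both by moving along *one segment*, whose far endpoint need not belong to $F(x)$. This removes the nesting, and with it the second factor $\theta$.

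Several ingredients come from earlier work. Lemma 2.2 is the bound of Przesławski and Yost [4] for the modulus of squareness; see also Przesławski and Rybiński [3]. Combining it with Helly's theorem is Shvartsman's idea. Lemma 3.1 is implicit in [7, Section 3], and Lemma 3.2 generalizes a step in the proof of [7, Proposition 2.5]. The radii in Proposition 3.3 are those of [7, Proposition 3.8]. All of these statements are proved below.

## 2. Convex sets, balls and segments in a Banach space.

We write $B_X(a,r)=a+rB_X$, and $[a,b]$ for the segment joining $a$ and $b$. If $K$ is non-empty, compact and convex, then $K+rB_X=\{a:\operatorname{dist}(a,K)\le r\}$, and this set is closed and convex.

We use Helly's theorem [1] in two forms. The members of the family mentioned in the hypotheses need not be distinct.

**Theorem 2.1.** *A family of closed convex subsets of $X$ has a common point in each of the following cases:*

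*(a) $\dim X=2$, some member is compact, and any three members have a common point;*

*(b) some member $K_0$ belongs to $\mathcal K_1(X)$, and any two members have a common point in $K_0$.*

Part (b) is Helly's theorem on a line, applied to the intersections of the members with $K_0$.

Given $L>1$, we set
$$\kappa=\frac{L+1}{L-1},\qquad\text{or}\qquad\kappa=\frac{L}{\sqrt{L^2-1}}\quad\text{if $X$ is Euclidean.}\tag{2.1}$$
The next lemma says that a segment aimed well inside a ball enters it quickly.

**Lemma 2.2.** *Let $r,s\ge0$, and let $a,w,p\in X$ satisfy $\|w-p\|\le r$ and $\|a-p\|\le Lr+s$. Then there is $a'\in[a,w]$ with $\|a'-p\|\le Lr$ and $\|a'-a\|\le\kappa s$.*

*Proof.* Let $a'$ be the point of $[a,w]\cap B_X(p,Lr)$ nearest to $a$, and let $D=\|a-p\|$. We may assume $D>Lr$, since otherwise $a'=a$. For $t=(D-Lr)/(D-r)\in(0,1]$, the point $(1-t)a+tw$ lies within $(1-t)D+tr=Lr$ of $p$. Using $r<D/L$, we get
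$$\|a'-a\|\le t\,\|w-a\|\le(D-Lr)\,\frac{D+r}{D-r}\le s\,\frac{L+1}{L-1}.$$

If $X$ is Euclidean, let $h$ be the distance from $p$ to the line through $a$ and $w$. By Pythagoras' theorem,
$$\|a'-a\|=\sqrt{D^2-h^2}-\sqrt{L^2r^2-h^2}=\frac{(D-Lr)(D+Lr)}{\sqrt{D^2-h^2}+\sqrt{L^2r^2-h^2}}.$$
Since $h\le r<D/L$, the denominator is at least $(D+Lr)\sqrt{1-L^{-2}}$. Hence $\|a'-a\|\le sL/\sqrt{L^2-1}$. $\blacksquare$

## 3. The core in the two dimensional case.

Here we prove Theorem 1.3.

We may assume that $\rho$ is finite. Indeed, $\mathcal M$ splits into classes of points at finite distance from each other. The refinements are computed within each class, and the inequality in (1.3) is trivial between different classes. Passing to a class does not increase $e(\mathfrak M,X)$.

Put $d=\lambda_1\rho$ and $L=\lambda_2/\lambda_1\ge3$. By (1.1), (1.2) and (2.1), $\theta=1+2\kappa$. We abbreviate
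$$F_z(u)=F(z)+d(z,u)B_X,\qquad G(u)=F^{[1]}(u),\qquad T_x(u)=G(u)+L\,d(x,u)B_X,$$
so that
$$G(u)=\bigcap_{z\in\mathcal M}F_z(u),\qquad F^{[2]}(x)=\bigcap_{u\in\mathcal M}T_x(u).$$
Each $G(u)$ is a closed convex subset of $F_u(u)=F(u)$, hence compact.

Condition 1.1 and the extension constant are used only in the first lemma.

**Lemma 3.1.** *The sets $G(u)$ are non-empty, and $\operatorname{dist}(G(u),G(v))\le d(u,v)$ for all $u,v\in\mathcal M$.*

*Proof.* Fix $u$ and $v$. For every $S\subset\mathcal M$ with $1\le\#S\le4$ there are points
$$p\in\bigcap_{z\in S}F_z(u),\qquad q\in\bigcap_{z\in S}F_z(v)\qquad\text{with}\qquad\|p-q\|\le d(u,v).\tag{3.1}$$
To see this, extend the selection on $S$ given by Condition 1.1 to mappings $f_n:\mathcal M\to X$ with seminorm at most $\lambda_1+1/n$. The sequence $(f_n(u),f_n(v))$ is bounded, and any of its limit points $(p,q)$ satisfies (3.1).

Now fix $y,y'\in\mathcal M$, and consider the family consisting of all $F_z(u)$, $z\in\mathcal M$, and the set
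$$C=[F_y(v)\cap F_{y'}(v)]+d(u,v)B_X.$$
Any three members involve the values of $F$ at no more than four points. For the set $S$ of these points, the point $p$ from (3.1) lies in all three members. By Helly's theorem, $G(u)\cap C\ne\emptyset$.

Thus all values of $G$ are non-empty, and $G(u)+d(u,v)B_X$ meets $F_y(v)\cap F_{y'}(v)$ for all $y,y'$. Any three of the sets $F_y(v)$ also meet, because they contain $G(v)$. By Helly's theorem again, $G(u)+d(u,v)B_X$ meets $\bigcap_yF_y(v)=G(v)$. $\blacksquare$

**Lemma 3.2.** *Let $u,v\in\mathcal M$, $a\in G(v)$ and $r\ge d(u,v)$. Suppose that each of two closed convex sets $C_1,C_2$ contains $B_X(a,r)$ and meets $G(u)$. Then $G(u)\cap C_1\cap C_2\ne\emptyset$.*

*Proof.* We apply Helly's theorem to $C_1$, $C_2$ and all $F_z(u)$, $z\in\mathcal M$. A triple which omits one of $C_1,C_2$ has a common point, because the other one meets $G(u)$. For a triple $C_1,C_2,F_z(u)$, note that
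$$a\in F_z(v)\subset F_z(u)+rB_X$$
by the triangle inequality. So $F_z(u)$ meets $B_X(a,r)\subset C_1\cap C_2$. $\blacksquare$

**Proposition 3.3.** *The set $F^{[2]}(x)$ is non-empty for each $x\in\mathcal M$.*

*Proof.* By Helly's theorem, it suffices to find a common point of three sets $T_x(u_i)$, $i=1,2,3$. Put $G_i=G(u_i)$ and $r_i=d(x,u_i)$, numbered so that $r_1\le r_2\le r_3$. By Lemma 3.1, $\operatorname{dist}(G_i,G_j)\le d(u_i,u_j)\le r_i+r_j$.

Choose $a\in G_2$ with $\operatorname{dist}(a,G_3)\le r_2+r_3$. Each of the sets
$$C_1=G_2+(r_1+r_2)B_X,\qquad C_2=G_3+(r_1+2r_2+r_3)B_X$$
contains $B_X(a,r_1+r_2)$ and meets $G_1$. Lemma 3.2 gives a point $p\in G_1\cap C_1\cap C_2$. Since $p\in C_2$, there is $q\in G_3+(2r_2+r_3)B_X$ with $\|q-p\|\le r_1$. Then
$$\operatorname{dist}(q,G_1)\le r_1,\qquad\operatorname{dist}(q,G_2)\le2r_1+r_2,\qquad\operatorname{dist}(q,G_3)\le2r_2+r_3.$$
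Hence $\operatorname{dist}(q,G_i)\le3r_i\le Lr_i$, that is, $q\in T_x(u_i)$ for $i=1,2,3$. $\blacksquare$

**Proposition 3.4.** *If $x,y\in\mathcal M$ and $b\in F^{[2]}(y)$, then $\operatorname{dist}(b,F^{[2]}(x))\le(1+2\kappa)L\,d(x,y)$.*

*Proof.* Put $\varepsilon=L\,d(x,y)$. Since $b\in T_y(x)$, there is $a\in G(x)$ with $\|a-b\|\le\varepsilon$. For every $u\in\mathcal M$ we have $b\in T_y(u)$, and so
$$\operatorname{dist}(a,G(u))\le\varepsilon+L\,d(y,u)\le L\,d(x,u)+2\varepsilon.\tag{3.2}$$

It suffices to show that $B_X(a,2\kappa\varepsilon)$ meets $F^{[2]}(x)$. By Proposition 3.3 and Helly's theorem, this reduces to proving that
$$B_X(a,2\kappa\varepsilon)\cap T_x(u_1)\cap T_x(u_2)\ne\emptyset\qquad\text{for all }u_1,u_2\in\mathcal M.\tag{3.3}$$

Let $r_i=d(x,u_i)$. By Lemma 3.1, $\operatorname{dist}(G(u_1),G(u_2))\le r_1+r_2$. Hence there is a point $c\in X$ with
$$\operatorname{dist}(c,G(u_i))\le r_i,\qquad i=1,2.\tag{3.4}$$
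We shall find the point required in (3.3) on the segment $[a,c]$.

Fix $i\in\{1,2\}$. The sets
$$C_1=B_X(a,Lr_i+2\varepsilon),\qquad C_2=[a,c]+r_iB_X$$
both contain $B_X(a,r_i)$. They meet $G(u_i)$ by (3.2) and (3.4) respectively. Lemma 3.2, with $u=u_i$ and $v=x$, therefore gives points $p_i\in G(u_i)$ and $w_i\in[a,c]$ such that
$$\|a-p_i\|\le Lr_i+2\varepsilon,\qquad\|w_i-p_i\|\le r_i.$$
By Lemma 2.2, there is $a_i\in[a,w_i]\subset[a,c]$ with $\|a_i-p_i\|\le Lr_i$ and $\|a_i-a\|\le2\kappa\varepsilon$. Thus $a_i\in T_x(u_i)$. Also $c\in T_x(u_i)$ by (3.4), so convexity gives $[a_i,c]\subset T_x(u_i)$.

Whichever of $a_1,a_2$ is nearer to $c$ lies in both $[a_1,c]$ and $[a_2,c]$. It therefore belongs to all three sets in (3.3). $\blacksquare$

*Proof of Theorem 1.3.* Proposition 3.3 is the first assertion in (1.3). Since $(1+2\kappa)L\,d=\theta\lambda_2\,\rho\le\gamma\rho$, the second follows from Proposition 3.4, applied to the pairs $(x,y)$ and $(y,x)$. $\blacksquare$

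## 4. The core of a segment-valued mapping.

Now let $X$, $F$, $\lambda_1$ and $\lambda_2$ be as in Theorem 1.4. As before we may assume that $\rho$ is finite, and we keep the notation of Section 3. Note that $\rho\le d$. Only Lemma 3.1 needs a new proof, because we can no longer extend Lipschitz mappings.

**Lemma 4.1.** *The conclusion of Lemma 3.1 holds under the hypotheses of Theorem 1.4.*

*Proof.* Fix $u,v,y\in\mathcal M$ and put $C=[F(v)\cap F_y(v)]+d(u,v)B_X$. Given $z,z'\in\mathcal M$, apply Condition 1.1 to $\{u,z,z'\}$ and to $\{u,z,v,y\}$. The values of the two selections at $u$ lie in
$$F(u)\cap F_z(u)\cap F_{z'}(u)\qquad\text{and}\qquad F(u)\cap F_z(u)\cap C$$
respectively. Theorem 2.1(b) with $K_0=F(u)$ gives $G(u)\cap C\ne\emptyset$.

Thus all values of $G$ are non-empty, and $G(u)+d(u,v)B_X$ meets $F(v)\cap F_y(v)$ for every $y$. Any two of the sets $F_y(v)$ meet inside $F(v)$, because they contain $G(v)$. By Theorem 2.1(b) with $K_0=F(v)$, the set $G(u)+d(u,v)B_X$ meets $G(v)$. $\blacksquare$

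*Proof of Theorem 1.4.* Lemma 3.2 and Propositions 3.3 and 3.4 use the assumption $\dim X=2$ only through Lemma 3.1 and Theorem 2.1(a). The former is replaced by Lemma 4.1. The latter is replaced by Theorem 2.1(b), since each family in those proofs has a member in $\mathcal K_1(X)$: it is $F_u(u)=F(u)$ in the lemma, and $T_x(x)=G(x)$ in the two propositions. So all three statements remain true, and (1.3) follows as before. $\blacksquare$
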